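\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Conv}{CONVENTION}
\newtheorem{Rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bf\large CLOSED CONFORMALLY FLAT CONTACT METRIC THREE-MANIFOLDS OF NON-CONSTANT CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,\eta,g)$ be a conformally flat contact metric manifold. Blair showed that $g$ need not have constant sectional curvature, but his examples are not compact. We settle the compact case by constructing closed examples. The three-sphere and every lens space carry infinitely many pairwise non-isometric ones, whose contact structures are overtwisted. For every closed orientable surface $\Sigma$, the product $\Sigma\times S^1$ carries one whose contact structure is tight. As an application, every cooriented tight contact structure on the three-torus has an associated metric which is conformally flat but not flat.
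\end{abstract}

\section{Introduction}

Let $(M,\eta,g)$ be a contact metric manifold. Very few such manifolds have constant sectional curvature. In dimension at least five the constant must be $1$ and the structure Sasakian, by a theorem of Olszak \cite{Ol}. In dimension three the only further possibility is the flat one \cite{BS}.

Much work has been devoted to deciding whether conformal flatness already forces constant curvature. Okumura \cite{Ok} proved that it does for Sasakian manifolds of dimension at least five, and Tanno \cite{Ta} for $K$-contact manifolds. Blair and Koufogiorgos \cite{BK} reached the same conclusion when the Ricci operator commutes with the structure tensor $\varphi$. Gouli-Andreou and Tsolakidou \cite{GAT} did so in dimension at least five, when the Reeb vector field is a Ricci eigenvector. For a three-dimensional result of this kind, see \cite{CPV}.

In the opposite direction, Blair observed that the three-dimensional problem is governed by the equation
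\begin{equation}\label{curl}
\curl B=|B|\,B .
\end{equation}
From solutions with cylindrical symmetry he obtained non-compact examples of non-constant curvature \cite[Chapter 7]{B1}. The compact case of his problem was left open (see also \cite{B2}), and to our knowledge no closed example has been found in any dimension. We are thus led to two questions:

\medskip
1) {\em Must a closed conformally flat contact metric manifold have constant sectional curvature?}

\medskip
2) {\em If not, is this true at least when the manifold is simply connected, or when the contact structure is tight?}

\medskip\noindent
We show that all these statements fail in dimension three. More precisely, {\em the three-sphere, all lens spaces and all products $\Sigma\times S^1$, with $\Sigma$ a closed orientable surface, admit conformally flat contact metric structures of non-constant curvature}. On the products, the contact structure can be taken tight.

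Equation (\ref{curl}) is conformally invariant and variational. The corresponding quotient is that of the curl--Sobolev inequality and of the curl--Yamabe problem, recently studied by Wang and Zhang \cite{WZ1}, \cite{WZ2}. However, a solution defines a contact metric only if it has {\em no zeros}, and minimization by itself does not guarantee this. We exclude zeros by means of symmetry. Invariant contact forms go back to Lutz \cite{L}. For the linear equation $\curl B=\lambda B$, they were used by Komendarczyk \cite{Ko} and by Peralta-Salas and Slobodeanu \cite{PS}, who found overtwisted curl eigenfields on the round sphere. Those eigenfields have non-constant length, so they do not solve (\ref{curl}).

Section 2 contains the reduction of the problem to (\ref{curl}). In Section 3 we study the torus-invariant solutions on $S^3$, and in Section 4 we obtain from them the examples on $S^3$ and on lens spaces (Theorem \ref{sphere}). In Section 5 we solve the quasilinear equation which describes circle-invariant solutions, prescribing the nodal set. This is applied in Section 6 to $\Sigma\times S^1$ (Theorem \ref{product}) and, in particular, to the three-torus.

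\section{Basic formulae on contact metric three-manifolds}

A {\em contact metric structure} $(\eta,g)$ on $M$ consists of a contact form $\eta$, with Reeb vector field $\xi$, and an {\em associated} Riemannian metric $g$. This means that, for some tensor $\varphi$ of type $(1,1)$,
\begin{equation}\label{cm}
\eta=g(\xi,\cdot),\qquad d\eta=2g(\cdot,\varphi\,\cdot),\qquad \varphi^2=-I+\eta\otimes\xi .
\end{equation}
In dimension three, $\ker\eta$ is {\em overtwisted} if some embedded disc is tangent to it at all points of its boundary, and {\em tight} otherwise.

\begin{Conv}
a) We put $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. This accounts for the factor $2$ in (\ref{cm}), which is absent in \cite{B1}.

b) Manifolds are connected, and $\Delta=\dv\nabla$.
\end{Conv}

On an oriented Riemannian three-manifold, (\ref{cm}) holds whenever
\begin{equation}\label{ch}
|\eta|=1,\qquad *d\eta=2\eta
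\end{equation}
(see \cite{CH}). In fact, if $(\eta,e^1,e^2)$ is a positive orthonormal coframe, then $d\eta=2e^1\wedge e^2$, and we can take $\varphi\xi=0$, $\varphi e_1=-e_2$, $\varphi e_2=e_1$.

When a metric is multiplied by $\lambda^2$, both the norm of $1$-forms and the Hodge operator on $2$-forms are divided by $\lambda$. Hence, the equation
\begin{equation}\label{main}
*d\alpha=|\alpha|\,\alpha
\end{equation}
only depends on the oriented conformal class. Choosing $\lambda=|\alpha|/2$ and comparing with (\ref{ch}), we get Blair's reduction in the following form.

\begin{Pro}[cf. \cite{B1}]\label{red}
Let $\alpha$ be a nowhere vanishing smooth solution of {\rm(\ref{main})} on an oriented Riemannian three-manifold $(M,g_0)$, and put $u=|\alpha|_{g_0}$. Then
$$\eta=\tfrac12\,\alpha,\qquad g=\tfrac14\,u^2g_0$$
is a contact metric structure on $M$.
\end{Pro}

\section{Torus-invariant solutions on the three-sphere}

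We write the points of $S^3\subset\mathbb C^2$ as $(z_1,z_2)=(\cos r\,e^{i\theta_1},\sin r\,e^{i\theta_2})$, with $0\le r\le\pi/2$. The round metric is
$$g_0=dr^2+\cos^2r\,d\theta_1^2+\sin^2r\,d\theta_2^2,$$
and the torus $T^2$ acts by translating $\theta_1$ and $\theta_2$. We declare the coframe $(dr,\sin r\,d\theta_2,\cos r\,d\theta_1)$ to be positive. For $\alpha=A(r)\,d\theta_1+B(r)\,d\theta_2$, we then have
$$*d\alpha=B'\cot r\,d\theta_1-A'\tan r\,d\theta_2 .$$
So, (\ref{main}) becomes
\begin{equation}\label{AB}
A'=-uB\cot r,\qquad B'=uA\tan r,\qquad u^2=\frac{A^2}{\cos^2r}+\frac{B^2}{\sin^2r}.
\end{equation}
Where $u>0$, we put
\begin{equation}\label{polar}
A=u\cos r\cos\psi,\qquad B=u\sin r\sin\psi ,
\end{equation}
and (\ref{AB}) is equivalent to
\begin{equation}\label{upsi}
\frac{u'}{u}=\tan r\cos^2\psi-\cot r\sin^2\psi,\qquad \psi'=u-\frac{\sin2\psi}{\sin2r}.
\end{equation}
The solution $u=2$, $\psi=r$ gives the standard Sasakian structure. We now include it in a family of solutions which are regular along the circle $r=0$.

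\begin{Pro}\label{local}
For every $c>0$, there is a unique real analytic solution $\alpha_c=A\,d\theta_1+B\,d\theta_2$ of {\rm(\ref{main})} on the solid torus $\{r<\pi/2\}$ with $A(0)=c$. It has no zeros. If $\psi$ is normalized by $\psi(0)=0$, then $u$ and $\psi$ are continuous functions of $(r,c)$.
\end{Pro}

\noindent{\bf Proof.} Put $s=\sin^2r=|z_2|^2$ and $B=sb$. Since $s\,d\theta_2={\rm Im}(\bar z_2\,dz_2)$, the form $\alpha$ is analytic near $r=0$ exactly when $A$ and $b$ are analytic in $s$. In this variable, (\ref{AB}) and the initial condition read
\begin{equation}\label{int}
A(s)=c-\frac12\int_0^s(ub)(\tau)\,d\tau,\qquad b(s)=\frac12\int_0^1\frac{(uA)(\tau s)}{1-\tau s}\,d\tau ,
\end{equation}
where $u=(A^2/(1-s)+sb^2)^{1/2}$.

Consider the pairs $(A,b)$ of holomorphic functions on $|s|<\varepsilon$, real on the real axis, which satisfy $\|A-c\|\le\sqrt\varepsilon$ and $\|b-c^2/2\|\le1$ in the supremum norm. For small $\varepsilon$, the root $u$ is holomorphic and equals $c+O(\sqrt\varepsilon)$. Let $(\hat A,\hat b)$ denote the right-hand sides of (\ref{int}). Then $\hat A=c+O(\varepsilon)$ and $\hat b=c^2/2+O(\sqrt\varepsilon)$, so that our set of pairs is mapped into itself. Moreover, for two such pairs,
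\begin{align*}
\|\hat A_1-\hat A_2\|&\le C\varepsilon\,(\|A_1-A_2\|+\|b_1-b_2\|),\\
\|\hat b_1-\hat b_2\|&\le C\,(\|A_1-A_2\|+\varepsilon\|b_1-b_2\|).
\end{align*}
Thus, for small $\varepsilon$ the map is a contraction in the norm $\|A\|+\sqrt\varepsilon\,\|b\|$, uniformly for $c$ in a compact subset of $(0,\infty)$. This gives existence near $r=0$ and continuity in $c$. Uniqueness follows too, since any analytic solution belongs to our set when $\varepsilon$ is small.

Finally, (\ref{upsi}) bounds first $(\log u)'$ and then $\psi'$ on each compact subinterval of $(0,\pi/2)$. Therefore, the solution extends to $r<\pi/2$ with $u>0$, and remains continuous in $c$. $\Box$

\bigskip
Next, we estimate the angle $\Psi(c)=\psi(\pi/4)$ for large $c$. Let $c\ge2$ and $r\le\pi/4$. By (\ref{upsi}), $u\cos r$ is non-increasing, and so $u\le\sqrt2\,c$. From (\ref{AB}) we obtain successively
$$|B'|\le2c^2\sin r,\qquad \frac{|B|}{\sin r}\le2c^2r,\qquad |A'|\le3c^3r .$$
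Hence, $A\ge c/2$ and $B>0$ for $0<r\le r_0:=1/(2c)$. In particular,
\begin{equation}\label{start}
\psi(r_0)>0,\qquad u(r_0)\sin r_0\ge\tfrac18 .
\end{equation}
We now use $x=\log\tan r$ as the variable, and put $v=u\sin r$. Then (\ref{upsi}) becomes
\begin{equation}\label{vx}
\frac{dv}{dx}=v\cos^2\psi,\qquad \frac{d\psi}{dx}=v\cos r-\sin\psi\cos\psi .
\end{equation}
Let $x_0=\log\tan r_0<0$ and $I=\int_{x_0}^0v\,dx$. By (\ref{start}) and (\ref{vx}), on $[x_0,0]$ we have $v\ge1/8$ and $dv/dx\le v$. It follows that
$$|x_0|\le8I,\qquad \int_{x_0}^0\cos^2\psi\,dx=\log\frac{v|_{x=0}}{v|_{x=x_0}}\le\log(1+8I).$$
We integrate the second equation of (\ref{vx}) and apply the Cauchy--Schwarz inequality, obtaining
$$\Psi(c)\ \ge\ \frac{I}{\sqrt2}-\int_{x_0}^0|\cos\psi|\,dx\ \ge\ \frac{I}{\sqrt2}-\sqrt{8I\log(1+8I)} .$$
When $c\to\infty$, both $|x_0|$ and $I$ tend to infinity. Thus, we have proved the following

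\begin{Pro}\label{shoot}
The continuous function $\Psi$ satisfies $\Psi(2)=\pi/4$ and $\Psi(c)\to\infty$ as $c\to\infty$. Consequently, for each integer $k\ge1$ there is $c_k>2$ such that $\Psi(c_k)=(2k+1)\pi/4$.
\end{Pro}

\section{Contact metrics on the three-sphere and on lens spaces}

Fix $k\ge1$ and consider $\alpha=\alpha_{c_k}$. If $(u,\psi)$ solves (\ref{upsi}), so does the pair
$$u\left(\tfrac\pi2-r\right),\qquad (2k+1)\tfrac\pi2-\psi\left(\tfrac\pi2-r\right).$$
By the choice of $c_k$, these two solutions agree at $r=\pi/4$, hence on $(0,\pi/2)$. From (\ref{polar}) we then get
\begin{equation}\label{sym}
A\left(\tfrac\pi2-r\right)=(-1)^kB(r),\qquad \lim_{r\to\pi/2}\psi(r)=(2k+1)\tfrac\pi2 .
\end{equation}
The first identity says that the isometry $(z_1,z_2)\mapsto(z_2,z_1)$ pulls $\alpha$ back to $(-1)^k\alpha$. Therefore, $\alpha$ extends analytically across the circle $r=\pi/2$, where its length is $c_k$. It is now a nowhere vanishing solution of (\ref{main}) on the whole of $S^3$. Let $(\eta_k,g_k)$ be the contact metric structure given by Proposition \ref{red}.

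\begin{Th}\label{sphere}
The real analytic contact metric structures $(\eta_k,g_k)$, $k\ge1$, on $S^3$ have the following properties:

\smallskip
(i) $g_k$ is conformal to the round metric, and its sectional curvature is not constant;

(ii) $g_k$ and $g_l$ are not isometric for $k\ne l$;

(iii) $\ker\eta_k$ is overtwisted.

\smallskip\noindent
They induce on every lens space $L(p,q)$ structures with the same three properties.
\end{Th}

\noindent{\bf Proof.} {\em (i)}: Suppose that $g_k$ has constant curvature. Since $g_0$ and $u^2g_0$ are both Einstein, the transformation law of the Ricci tensor shows that the $g_0$-Hessian of $w=1/u$ is pointwise proportional to $g_0$. Its eigenvalues in the directions of $\partial_{\theta_1}$ and $\partial_{\theta_2}$ are $-w'\tan r$ and $w'\cot r$. So, $w'=0$. On the other hand, by (\ref{sym}) the angle $\psi$ takes the value $\pi/2$ somewhere in $(0,\pi/2)$. At that point (\ref{upsi}) gives $u'<0$, a contradiction.

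{\em (ii)}: A torus acting effectively on $S^3$ has dimension at most two. Hence, $T^2$ is a maximal torus of the isometry group of each $g_k$. Let $F:(S^3,g_k)\to(S^3,g_l)$ be an isometry. Maximal tori are conjugate, so we may assume that $F$ normalizes $T^2$. Then $F$ permutes the two one-dimensional orbits. Each of them has length $\pi c_k$ for $g_k$ and $\pi c_l$ for $g_l$. Thus $c_k=c_l$, and applying $\Psi$ we get $k=l$.

{\em (iii)}: By (\ref{sym}), there is $r_1\in(0,\pi/2)$ with $\psi(r_1)=\pi$. For $r=r_1$, the form $\alpha$ is a nonzero multiple of $d\theta_1$. So, the disc $\{\theta_1=0,\ r\le r_1\}$ is tangent to $\ker\alpha$ along its boundary.

Finally, $L(p,q)$ is the quotient of $S^3$ by the subgroup of $T^2$ generated by $(e^{2\pi i/p},e^{2\pi iq/p})$. The structures descend to it, and {\em (i)} and {\em (ii)} follow by lifting to $S^3$. The disc above is disjoint from its translates, so it embeds in $L(p,q)$. This gives {\em (iii)}. $\Box$

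\bigskip
Since (\ref{main}) is conformally invariant, an orientation preserving stereographic projection yields the following

\begin{Cor}
Equation {\rm(\ref{curl})} has infinitely many real analytic solutions on $\R^3$ whose length lies between two positive multiples of $(1+|x|^2)^{-1}$. Their dual $1$-forms are pairwise inequivalent under M\"obius transformations.
\end{Cor}

\section{Circle-invariant solutions with prescribed nodal set}

Let $(\Sigma,g_\Sigma)$ be a closed oriented Riemannian surface, with area form $\omega$ and Hodge operator $\star$. We equip $\Sigma\times S^1$ with the metric $g_0=g_\Sigma+dt^2$ and the orientation $\omega\wedge dt$. Given functions $f$ and $u>0$ on $\Sigma$, we put
\begin{equation}\label{ans}
\alpha=f\,dt-\frac1u\star df .
\end{equation}
Then
$$*d\alpha=-\star df-\dv\left(\frac{\nabla f}{u}\right)dt,\qquad |\alpha|^2=f^2+\frac{|\nabla f|^2}{u^2}.$$
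Therefore, $\alpha$ solves (\ref{main}) and has length $u$, provided that
\begin{equation}\label{pde}
\dv\left(\frac{\nabla f}{u}\right)+uf=0,\qquad u^4=|\nabla f|^2+f^2u^2 .
\end{equation}
The second equation has a positive root $u$ exactly where $(f,\nabla f)\ne(0,0)$. So, we need a solution for which $0$ is a regular value.

We call $(\Sigma,g_\Sigma)$ a {\em double along $\Gamma$} if it has an isometric involution $\sigma$ with two properties. Its fixed set $\Gamma$ is a union of disjoint simple closed curves, and $\Sigma\setminus\Gamma$ consists of two components, interchanged by $\sigma$. We denote one of these components by $\Omega$. For $0\le\varepsilon\le1$, we define
\begin{equation}\label{min}
m_\varepsilon=\inf\left\{\int_\Omega\left(\varepsilon^2+|\nabla f|^2+w^2\right)^{3/4}\ :\ \int_\Omega fw=1\right\},
\end{equation}
where $f\in W^{1,3/2}_0(\Omega)$ and $w\in L^{3/2}(\Omega)$. For $\varepsilon=0$, this is a circle-invariant version of the variational problem of \cite{WZ2}. Recall that $W^{1,3/2}_0(\Omega)$ embeds continuously in $L^6$ and compactly in $L^3$. Since $\int fw\le\|f\|_3\|w\|_{3/2}$, we have
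\begin{equation}\label{meps}
0<m_0\le m_\varepsilon\le m_0+\varepsilon^{3/2}|\Omega| .
\end{equation}

We shall use three classical results.

\medskip\noindent
{\bf (S)} \cite[Chapter II, Lemma B.1]{KS}. Let $y\ge0$ be non-increasing on $[0,\infty)$, with $y(l)\le C(l-k)^{-6}y(k)^2$ for all $l>k\ge0$. Then $y(d)=0$ for some $d$ depending only on $C$ and on an upper bound for $y(0)$.

\medskip\noindent
{\bf (T)} \cite[Theorem 1]{To}. Let $q>1$, and let $f\in W^{1,q}$ be a bounded weak solution of $\dv a(x,f,\nabla f)+b(x,f,\nabla f)=0$. Suppose that $a(x,z,p)$ is smooth, $a(x,z,0)=0$, and $\partial_pa$ is symmetric, with eigenvalues between two positive multiples of $(1+|p|)^{q-2}$. Suppose also that
$$|\partial_xa|+|\partial_za|\le C(1+|p|)^{q-2}|p|,\qquad |b|\le C(1+|p|)^q .$$
Then $\nabla f$ is locally H\"older continuous. As $f$ is bounded, these conditions are only needed for bounded $z$.

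\medskip\noindent
{\bf (N)} \cite[Theorem 12.4]{GT}. Let $f$ be a bounded $C^2$ solution of $a^{ij}f_{ij}=F$ on the unit disc of $\R^2$, where the eigenvalues of $(a^{ij})$ lie in $[1/2,1]$. Then, on the concentric disc of radius $1/2$, we have $\|f\|_{C^{1,\gamma}}\le C(\sup|f|+\sup|F|)$, with universal constants $\gamma>0$ and $C$.

\begin{Th}\label{exist}
Let $(\Sigma,g_\Sigma)$ be a double along $\Gamma$. Then {\rm(\ref{pde})} has a smooth solution $(f,u)$ on $\Sigma$ such that
$$u>0\ \mbox{on }\Sigma,\qquad f\circ\sigma=-f,\qquad f>0\ \mbox{on }\Omega,\qquad \int_\Omega u^3=\frac{m_0^4}{8}.$$
\end{Th}

\noindent{\bf Proof.} {\em Step 1: a regularized equation.} Let $\varepsilon>0$. The functional in (\ref{min}) is convex and coercive. The constraint is preserved under weak limits, because the embedding in $L^3$ is compact. So, there is a minimizer $(\tilde f,\tilde w)$. Taking absolute values and renormalizing does not increase the functional, hence we may assume $\tilde f,\tilde w\ge0$.

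Put $\tilde u=(\varepsilon^2+|\nabla\tilde f|^2+\tilde w^2)^{1/4}\in L^3$. For some Lagrange multiplier $\mu$, we have
$$\tilde w=\mu\tilde u\tilde f,\qquad \int_\Omega\frac{\langle\nabla\tilde f,\nabla\chi\rangle}{\tilde u}=\mu\int_\Omega\tilde w\chi\quad\mbox{for all }\chi\in W^{1,3/2}_0(\Omega).$$
These give $\int\tilde w^2/\tilde u=\int|\nabla\tilde f|^2/\tilde u=\mu$. Thus, $\mu>0$ and $m_\varepsilon=2\mu+\int\varepsilon^2/\tilde u$. Since $\varepsilon^2/\tilde u\le\varepsilon^{3/2}$, (\ref{meps}) implies that $\mu\to m_0/2$ as $\varepsilon\to0$.

We rescale by setting $f_\varepsilon=\mu^2\tilde f$, $u_\varepsilon=\mu\tilde u$ and $\delta=\mu^2\varepsilon$. Then, in the weak sense,
\begin{equation}\label{reg}
\dv\left(\frac{\nabla f_\varepsilon}{u_\varepsilon}\right)+u_\varepsilon f_\varepsilon=0,\qquad u_\varepsilon^4=\delta^2+|\nabla f_\varepsilon|^2+f_\varepsilon^2u_\varepsilon^2 .
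\end{equation}
Moreover, as $\varepsilon\to0$,
\begin{equation}\label{vol}
\delta\to0,\qquad \int_\Omega u_\varepsilon^3=\mu^3m_\varepsilon\to\frac{m_0^4}{8}.
\end{equation}
In Steps 2--4 we omit the subscript $\varepsilon$. The constants denoted by $C$ do not depend on $\varepsilon$.

\medskip
{\em Step 2: a uniform bound for $f$.} Since $|\nabla f|^{3/2}\le u^3$, we have $\|f\|_6\le C$. For $k\ge0$, let $S_k=\{f>k\}\subset\Omega$. Testing (\ref{reg}) with $(f-k)_+$, we get
$$\int_{S_k}\frac{|\nabla f|^2}{u}\le\int_{S_k}uf^2 .$$
The second equation of (\ref{reg}) gives $u^3\le\delta^{3/2}+|\nabla f|^2/u+uf^2$. Hence,
$$\int_{S_k}u^3\le\int_{S_k}(\delta^{3/2}+2uf^2).$$
By the inequalities of Young and H\"older,
$$\int_{S_k}|\nabla f|^{3/2}\le\int_{S_k}u^3\le C\int_{S_k}(1+f^3)\le C|S_k|^{1/2}.$$
The Sobolev inequality for $(f-k)_+$ now yields $(l-k)|S_l|^{1/6}\le C|S_k|^{1/3}$ for $l>k$. So, $0\le f\le C$ by (S).

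\medskip
{\em Step 3: smoothness for fixed $\varepsilon$.} We extend $f$ to $\Sigma$ as an odd function and $u$ as an even one. Then (\ref{reg}) holds weakly on $\Sigma$. In fact, even test functions contribute zero, while odd ones restrict to elements of $W^{1,3/2}_0(\Omega)$.

We have $u=U(f,\nabla f)$, where
\begin{equation}\label{U}
U(z,p)^2=\tfrac12\left(z^2+\sqrt{z^4+4|p|^2+4\delta^2}\right)\le z^2+|p|+\delta .
\end{equation}
Put $a=p/U$ and $D=U^2(2U^2-z^2)=U^4+|p|^2+\delta^2$. Differentiating the relation $U^4=\delta^2+|p|^2+z^2U^2$, we find
\begin{equation}\label{da}
\partial_pa=\frac1U\left(I-\frac{p\otimes p}{D}\right),\qquad \partial_za=-\frac{zU}{D}\,p,\qquad \frac{|p|^2}{D}\le\frac12 .
\end{equation}
In particular, $|\partial_za|\le|p|/U^2$, because $|z|\le U$ and $D\ge U^4$. For fixed $\delta>0$ and bounded $z$, the function $U$ is comparable with $(1+|p|)^{1/2}$. Therefore, (T) applies in isothermal coordinates with $q=3/2$, and $\nabla f$ is H\"older continuous. Difference quotients and Schauder theory then show that $f$ is smooth on $\Sigma$.

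\medskip
{\em Step 4: a uniform $C^{1,\gamma}$ bound.} By (\ref{da}), equation (\ref{reg}) can be written as
\begin{equation}\label{nondiv}
L_\varepsilon f=-\left(1-\frac{|\nabla f|^2}{D}\right)u^2f,\qquad\mbox{where}\quad L_\varepsilon\chi=\Delta\chi-\frac{\nabla^2\chi(\nabla f,\nabla f)}{D}.
\end{equation}
The coefficient matrix of $L_\varepsilon$ has eigenvalues in $[1/2,1]$. So, in this form the equation is uniformly elliptic, independently of $\varepsilon$.

By Step 2 and (\ref{U}), the right-hand side of (\ref{nondiv}) is bounded by $C(1+|\nabla f|)$. We apply (N) in finitely many isothermal charts, moving the Christoffel terms to the right-hand side. This gives
$$\|f\|_{C^{1,\gamma}(\Sigma)}\le C\,(1+\sup|\nabla f|).$$
Interpolating between $C^0$ and $C^{1,\gamma}$, we conclude that $\|f\|_{C^{1,\gamma}(\Sigma)}\le C$.

\medskip
{\em Step 5: the limit has no degenerate zeros.} Along a sequence $\varepsilon\to0$, the functions $f_\varepsilon$ converge in $C^1$ to an odd function $f\in C^{1,\gamma}(\Sigma)$, with $f\ge0$ on $\Omega$. The functions $u_\varepsilon$ converge uniformly to $u=U(f,\nabla f)$, where now $\delta=0$. By (\ref{vol}), $\int_\Omega u^3=m_0^4/8>0$. In particular, $f$ is not identically zero.

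We now use Hopf's barrier argument. Consider an open geodesic disc in $\Omega$ on which $f>0$, of radius $R$ smaller than the injectivity radius of $\Sigma$. Let $\rho$ be the distance from its centre, and put $\chi=e^{-N\rho}-e^{-NR}$. On the annulus $R/2\le\rho\le R$, we have
$$L_\varepsilon\chi\ge e^{-N\rho}\left(\tfrac12N^2-CN\right)>0$$
for a large $N$ independent of $\varepsilon$. On the same annulus, $L_\varepsilon f_\varepsilon\le0$ by (\ref{nondiv}). The maximum principle gives $f_\varepsilon\ge(\min_{\rho=R/2}f_\varepsilon)\,\chi$ there. In the limit, $f\ge\kappa\chi$ for some $\kappa>0$. Consequently, {\em $\nabla f\ne0$ at every zero of $f$ on the boundary of such a disc}.

If $f$ vanished somewhere in the connected set $\Omega$, one of these discs would touch a zero of $f$ lying in $\Omega$. This is impossible, since that zero is a local minimum. So, $f>0$ on $\Omega$. Every point of $\Gamma$ then lies on the boundary of such a disc, and so $\nabla f\ne0$ along $\Gamma$. Thus, $u>0$ on the whole of $\Sigma$.

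We can now pass to the limit in (\ref{reg}), and $f$ is a $C^{1,\gamma}$ weak solution of (\ref{pde}). Its $1$-jet stays in the region $(z,p)\neq(0,0)$. There $U$ is smooth, and the equation is elliptic by (\ref{da}). As in Step 3, $f$ and $u$ are smooth. $\Box$

\section{Tight contact metric structures on $\Sigma\times S^1$}

We now take $g_\Sigma$ of constant curvature, so that $g_\Sigma+dt^2$ is conformally flat. Doubles of constant curvature exist in every genus:

\begin{itemize}
\item in genus $0$, the round sphere, with $\Gamma$ the equator;
\item in genus $1$, the flat torus $\Sigma_\ell=(\R/2\pi\Z)\times(\R/\ell\Z)$, with $\sigma(x,y)=(-x,y)$ and $\Omega=\{0<x<\pi\}$;
\item in genus $n\ge2$, the double of a sphere with $n+1$ holes, equipped with a hyperbolic metric with geodesic boundary.
\end{itemize}
In each case, Theorem \ref{exist}, formula (\ref{ans}) and Proposition \ref{red} provide a conformally flat contact metric structure $(\eta,g)$ on $\Sigma\times S^1$.

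\medskip\noindent
{\bf a) Tightness.} We recall Giroux's criterion \cite[Th\'eor\`eme 4.5]{Gi}. Consider an $\R$-invariant contact form $f\,dt+\beta$ on $\Sigma\times\R$, with dividing set $\Gamma=f^{-1}(0)$. Its kernel is tight if $\Sigma=S^2$ and $\Gamma$ is connected, or if $\Sigma\ne S^2$ and no component of $\Gamma$ bounds a disc.

In genus $0$, our set $\Gamma$ is connected. In positive genus it consists of closed geodesics of a metric of non-positive curvature, and these do not bound discs. So, the lift of $\ker\eta$ to $\Sigma\times\R$ is tight. An overtwisted disc in $\Sigma\times S^1$ would lift to this covering. Hence, $\ker\eta$ is tight.

\medskip\noindent
{\bf b) Curvature.} In genus different from $1$, the manifold $\Sigma\times S^1$ has no metric of constant curvature at all. In fact, $\pi_2(S^2\times S^1)\ne0$, whereas space forms have trivial $\pi_2$. In genus at least $2$, the fundamental group contains a non-abelian free group, which excludes spherical and flat metrics. It also contains $\Z^2$, which excludes hyperbolic ones.

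It remains to consider $\Sigma_\ell$. Suppose that $g=\frac14u^2g_0$ has constant scalar curvature. Since $g_0$ is flat, $\Delta u^{1/2}$ is a constant multiple of $u^{5/2}$. By integration the constant is zero, and so $u$ is constant. Then (\ref{pde}) says that $f$ is a positive Dirichlet eigenfunction of $\Omega$, with eigenvalue $u^2$. The first Dirichlet eigenvalue of $\Omega$ is $1$. Hence $u=1$, and Theorem \ref{exist} gives
\begin{equation}\label{flat}
m_0^4=8\pi\ell .
\end{equation}
On the other hand, for $\ell\ge\pi$ the domain $\Omega$ contains a Euclidean disc of radius $1$. Using in (\ref{min}) a fixed pair $(f,w)$ supported in this disc, we bound $m_0$ independently of $\ell$. So, (\ref{flat}) fails for all large $\ell$. In this way, we have proved the following

\begin{Th}\label{product}
For every closed orientable surface $\Sigma$, the manifold $\Sigma\times S^1$ admits a conformally flat contact metric structure $(\eta,g)$ such that $\ker\eta$ is tight and the sectional curvature of $g$ is not constant.
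\end{Th}

The case of the three-torus deserves special attention, because it also carries flat contact metrics. These come from the forms
$$\alpha^{(n)}=\sin nx\,dt-\cos nx\,dy,\qquad n\ge1 .$$
By the classification due to Giroux and Kanda (see \cite{Ka}), every cooriented tight contact structure on $T^3$ is diffeomorphic to some $\ker\alpha^{(n)}$.

\begin{Cor}
Every cooriented tight contact structure on $T^3$ is defined by a contact form having an associated metric which is conformally flat and has non-constant scalar curvature.
\end{Cor}

\noindent{\bf Proof.} Let $\alpha$ be the form constructed above on $\Sigma_\ell\times S^1$, with $\ell$ large. The functions $f$ and $\sin x$ have the same signs and the same regular zero set. So, $\lambda=\sin x/f$ extends to a smooth positive function, and $\lambda\alpha=\sin x\,dt+\beta$ for some $1$-form $\beta$ on $\Sigma_\ell$.

A form of this type is a positive contact form exactly when $\sin x\,d\beta+\beta\wedge d(\sin x)>0$. This condition is convex in $\beta$, and both $\lambda\alpha$ and $\alpha^{(1)}$ satisfy it. By Gray's stability theorem, $\ker\alpha$ is isotopic to $\ker\alpha^{(1)}$. It now suffices to pull back the contact metric structure and the isotopy by the covering $(x,y,t)\mapsto(nx,y,t)$. $\Box$

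\begin{Rk}
Theorems \ref{sphere} and \ref{product} answer Questions 1) and 2) in the negative. They do not determine all closed three-manifolds which admit a conformally flat contact metric. In particular, both constructions need a circle action, so they do not apply to closed hyperbolic manifolds.
\end{Rk}

\begin{thebibliography}{WZ2}

\bibitem[B1]{B1} D.E. Blair, {\em Riemannian Geometry of Contact and Symplectic Manifolds}, 2nd ed., Progr. Math. 203, Birkh\"auser, 2010.

\bibitem[B2]{B2} D.E. Blair, Conformally flat contact metric manifolds, Amer. Math. Soc. meeting abstract 1099-53-92 (2014).

\bibitem[BK]{BK} D.E. Blair and T. Koufogiorgos, When is the tangent sphere bundle conformally flat?, {\em J. Geom.} 49 (1994), 55--66.

\bibitem[BS]{BS} D.E. Blair and R. Sharma, Three dimensional locally symmetric contact metric manifolds, {\em Boll. Un. Mat. Ital. A} (7) 4 (1990), 385--390.

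\bibitem[CPV]{CPV} G. Calvaruso, D. Perrone and L. Vanhecke, Homogeneity on three-dimensional contact metric manifolds, {\em Israel J. Math.} 114 (1999), 301--321.

\bibitem[CH]{CH} S.S. Chern and R.S. Hamilton, On Riemannian metrics adapted to three-dimensional contact manifolds, in: Lecture Notes in Math. 1111, Springer, 1985, 279--308.

\bibitem[GT]{GT} D. Gilbarg and N.S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[Gi]{Gi} E. Giroux, Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface, {\em Comment. Math. Helv.} 76 (2001), 218--262.

\bibitem[GAT]{GAT} F. Gouli-Andreou and N. Tsolakidou, Conformally flat contact metric manifolds with $Q\xi=\varrho\xi$, {\em Beitr\"age Algebra Geom.} 45 (2004), 103--115.

\bibitem[Ka]{Ka} Y. Kanda, The classification of tight contact structures on the 3-torus, {\em Comm. Anal. Geom.} 5 (1997), 413--438.

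\bibitem[KS]{KS} D. Kinderlehrer and G. Stampacchia, {\em An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem[Ko]{Ko} R. Komendarczyk, Tight Beltrami fields with symmetry, arXiv:math/0612334.

\bibitem[L]{L} R. Lutz, Structures de contact sur les fibr\'es principaux en cercles de dimension trois, {\em Ann. Inst. Fourier} 27 (1977), no. 3, 1--15.

\bibitem[Ok]{Ok} M. Okumura, Some remarks on space with a certain contact structure, {\em T\^ohoku Math. J.} 14 (1962), 135--145.

\bibitem[Ol]{Ol} Z. Olszak, On contact metric manifolds, {\em T\^ohoku Math. J.} 31 (1979), 247--253.

\bibitem[PS]{PS} D. Peralta-Salas and R. Slobodeanu, Contact structures and Beltrami fields on the torus and the sphere, arXiv:2004.10185.

\bibitem[Ta]{Ta} S. Tanno, Locally symmetric $K$-contact Riemannian manifolds, {\em Proc. Japan Acad.} 43 (1967), 581--583.

\bibitem[To]{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, {\em J. Differential Equations} 51 (1984), 126--150.

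\bibitem[WZ1]{WZ1} G. Wang and M. Zhang, The sharp curl-Sobolev inequality, arXiv:2607.23827.

\bibitem[WZ2]{WZ2} G. Wang and M. Zhang, The curl-Yamabe problem, arXiv:2609.13998.

\end{thebibliography}

\end{document}
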